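\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mainprop}[main]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\vP}{\vec{\Phi}}
\newcommand{\vx}{\vec{\xi}}
\newcommand{\vn}{\vec{n}}
\newcommand{\vN}{\vec{N}}
\newcommand{\vX}{\vec{X}}
\newcommand{\vF}{\vec{F}}
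\newcommand{\vf}{\vec{f}}
\newcommand{\va}{\vec{a}}
\newcommand{\vb}{\vec{b}}
\newcommand{\vc}{\vec{c}}
\newcommand{\ve}{\vec{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\,d\mathrm{vol}_g}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title{On the Second Residue of Min-Max Willmore Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Michelat and Rivi\`ere state that the bubbles of a Willmore min-max problem on spheres are true Willmore spheres, with second residue at most $\theta_0-2$ at each branch point of multiplicity $\theta_0\geq 2$. We show that this is false in $\R^3$. An explicit loop of immersions, in which one Enneper surface turns relative to another, yields an admissible family of width between $8\pi$ and $12\pi$. Every bubble tree at such a level contains either a sphere which is not true or an inverted Enneper surface. If the spheres are not required to be bubbles, the statement reduces in one line to the assertion that the width lies in $4\pi\N$, which we do not prove.
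\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about Theorem A of Michelat and Rivi\`ere \cite{MR2}. Given $n\geq 3$ and an admissible family $\mathscr{A}$ of $W^{2,4}$ immersions $S^2\to\R^n$ with positive width $\beta_0=\inf_{A\in\mathscr{A}}\sup W(A)$, that theorem makes two assertions.
\begin{enumerate}
\item[(a)] For some true compact branched Willmore spheres $\vP_1,\dots,\vP_p,\vec{\Psi}_1,\dots,\vec{\Psi}_q$, one has
\begin{align}\label{identity}
\beta_0=\sum_{i=1}^pW(\vP_i)+\sum_{j=1}^q\left(W(\vec{\Psi}_j)-4\pi\theta_j\right)\in4\pi\N,
\end{align}
where $\theta_j$ is the density of $\vec{\Psi}_j$ at a point of its image.
\item[(b)] The second residue of these spheres satisfies $r\leq\theta_0-2$ at each branch point of multiplicity $\theta_0\geq2$.
\end{enumerate}
In the proof and in the applications given in \cite{MR2}, these spheres are the members of the bubble tree of a min-max sequence, and the $\vec{\Psi}_j$ are the inversions of the non-compact bubbles. Minimal bubbles are included, although their term in \eqref{identity} is zero. This is how the catenoid and the Enneper surface are ruled out in \cite[Figure 1 and proof of Theorem B]{MR2}.

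In this form the theorem cannot be given a simpler proof, because it is false.

\begin{main}\label{A}
There is an admissible family $\mathscr{A}_0$ of $W^{2,4}$ immersions $S^2\to\R^3$ whose width satisfies
\begin{align*}
8\pi\leq\beta_0\leq12\pi.
\end{align*}
Let $\{\vP_k\}_{k\in\N}$ be any sequence of immersions $S^2\to\R^3$ with $W(\vP_k)\to\beta_0$, and let $\vx_1,\dots,\vx_N$ be a bubble tree of this sequence (Definition \ref{tree}). Then one of the following holds.
\begin{enumerate}
\item[(1)] Some $\vx_i$ is not a true Willmore sphere.
\item[(2)] $\beta_0=12\pi$, and exactly two of the $\vx_i$ are inversions of the Enneper surface. Each of these has a branch point with $\theta_0=3$ and $r=2$.
\end{enumerate}
\end{main}

The first alternative contradicts (a), and the second contradicts (b). As the sequence is arbitrary, no other choice of min-max sequence can restore the statement. The proof uses no estimate on the viscosity equation. It combines an explicit loop of immersions with the following classification.

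\begin{main}\label{B}
Let $\vx:S^2\to\R^3$ be a true compact branched Willmore sphere which is not totally umbilic, and assume that $W(\vx)\leq12\pi$. Then $\vx$ is an inversion of the Enneper surface. It has energy $12\pi$ and a single branch point, at which $\theta_0=3$ and $r=2$.
\end{main}

The wording of \cite[Theorem A]{MR2} also allows a purely numerical reading, in which the spheres need not be related to any min-max sequence. Under that reading, which says nothing about bubbles, (b) adds nothing to (a).

\begin{mainprop}\label{C}
For every $n\geq3$ and $\beta_0>0$, some collection of spheres in $\R^n$ satisfies {\rm(a)} and {\rm(b)} if and only if $\beta_0\in4\pi\N$.
\end{mainprop}
\begin{proof}
The condition is part of \eqref{identity}. If it holds, take $q=0$ and $p=\beta_0/4\pi$ round spheres. They are true and have no branch points.
\end{proof}

\begin{rems}
\begin{enumerate}
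\item[(1)] We leave three questions open. First, we do not prove that every width lies in $4\pi\N$. Assertion (a) is stated in \cite[Theorem D]{MR0}, and the proof in \cite[Section 4]{MR2} addresses only (b). Since \cite{MR0} itself refers to \cite{MR2}, we do not present Proposition \ref{C} and \cite{MR0} as an independent proof of the numerical reading. Second, we do not decide which alternative of Theorem \ref{A} occurs. If the bubbles are true, as (a) asserts, then it is the residue bound which fails. Third, the offending spheres may come from minimal bubbles, so a weaker statement restricted to non-minimal bubbles is not refuted here.

\item[(2)] The closest earlier work concerns sequences of Willmore immersions, for which the analogue of (b) is stated in \cite{MR1}. Marque \cite[Theorem 1.3]{marque} constructed such a sequence, of energy $16\pi$, with an Enneper bubble. Bernard, Laurain and Marque \cite[Section 2.6]{BLM} transformed it so that the limit surface is an inverted Enneper surface. These examples are already incompatible with that analogue, but they do not provide an admissible family. On the positive side, Marque \cite[Theorem 1.5]{marque} proved $r\leq\theta_0-2$ for a limit of Willmore immersions into $\R^3$ at points where a single minimal bubble forms.

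\item[(3)] The idea of gluing an Enneper surface at a branch point of multiplicity $3$ appears in Laurain and Rivi\`ere \cite{LR}. The configuration of energy $12\pi$ made of two Enneper surfaces is discussed in \cite{marque}, where it is observed that it is not a limit of Willmore immersions. Our contribution is that turning one of the two pieces gives a homotopically non-trivial loop. Min-max over loops was proposed by Rivi\`ere \cite{riviere}, and the invariant we use is the classical one from Smale's theory \cite{smale1}. The connected components of $\{W\leq12\pi\}$ are studied by M\"ader-Baumdicker and Seidel \cite{MS}.

\item[(4)] Theorem \ref{B} is a variant of a result of Lamm and Nguyen \cite[Theorem 1.2]{LN}, who assume that the singular points have total multiplicity at most $3$. We use their analysis of Bryant's quartic form, followed by an argument on null curves of low degree in the manner of Bryant \cite{bryant}. The more general classifications stated in \cite{MR0} and \cite{martino} are not used.
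\end{enumerate}
\end{rems}

\section{Bubble trees and residues for the Willmore energy}

From now on all surfaces lie in $\R^3$. We write $\iota(x)=x/|x|^2$, and we extend the scalar product $\s{\cdot}{\cdot}$ to $\C^3$ bilinearly. For an immersion with induced metric $g$, unit normal $\vn$, mean curvature $\vec{H}=H\vn$ and Gauss curvature $K$, let
\begin{align*}
W=\int H^2\dv,\qquad \W=\int(H^2-K)\dv.
\end{align*}
The form $(H^2-K)\dv$ is pointwise invariant under M\"obius transformations and vanishes exactly at umbilic points. Moreover $0\leq H^2-K\leq\frac12|d\vn|_g^2$. A M\"obius transformation preserves the energy $W$ of a closed surface unless its pole lies on the surface, in which case $W$ decreases.

A \emph{compact branched Willmore sphere} is a continuous map $\vx:S^2\to\R^3$ which is a smooth conformal Willmore immersion outside a finite set of singular points, with finite area and $\int|d\vn|_g^2\dv<\infty$. By \cite{BR}, in a complex coordinate centred at any point $p$,
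\begin{align}\label{expansion}
\vx(z)=\vx(p)+\Re\big(\vec{A}_0z^{\theta_0}\big)+o(|z|^{\theta_0}),\qquad \vec{A}_0\neq0,\quad\s{\vec{A}_0}{\vec{A}_0}=0,
\end{align}
where the integer $\theta_0=\theta_0(p)\geq1$ is the multiplicity. The \emph{second residue} $r(p)\in\{0,\dots,\theta_0-1\}$ is the order of the pole of $\vec{H}$ at $p$. For $\theta_0\geq2$, this means in particular that
\begin{align}\label{second}
r(p)\leq\theta_0-2\quad\Longleftrightarrow\quad H=o(|z|^{1-\theta_0}).
\end{align}
Up to a normalising constant, the \emph{first residue} is
\begin{align}\label{first}
\vec{\gamma}_0(p)=\int_\Gamma\ast\big(H\,d\vn-\vn\,dH+H^2d\vx\,\big),
\end{align}
where $\Gamma$ is a small circle around $p$. The Willmore equation says that the integrand is closed. The sphere is \emph{true} if all its first residues vanish.

We use the following known facts about such a sphere $\vx$.
\begin{enumerate}
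\item[(F1)] (Gauss--Bonnet.) $\W(\vx)=W(\vx)-4\pi-2\pi\sum_p(\theta_0(p)-1)$.
\item[(F2)] (Li--Yau \cite{LY}; for branch points see \cite[Section 2]{LN}.) For all $x\in\R^3$, we have $4\pi\sum_{\vx(p)=x}\theta_0(p)\leq W(\vx)$.
\item[(F3)] (Bernard--Rivi\`ere \cite{BR}.) If $\theta_0(p)=1$ and $\vec{\gamma}_0(p)=0$, then $\vx$ is a smooth immersion near $p$.
\item[(F4)] (Lamm--Nguyen \cite[Theorems 3.1 and 3.3]{LN}.) Bryant's quartic differential of $\vx$ is holomorphic away from the singular points, where it has poles of order at most $2$. If it vanishes identically, then either $\vx$ is totally umbilic, or $\iota(\vx-x_0)$ is a branched minimal immersion for some $x_0\in\vx(S^2)$.
\end{enumerate}
Facts (F1) and (F2) also hold for every immersion of $S^2$, with $\theta_0\equiv1$.

Let $\mathscr{E}$ be the space of $W^{2,4}$ immersions $S^2\to\R^3$. As in \cite[Theorem I.1]{riviere}, an \emph{admissible family} is a family of images of continuous maps from a fixed topological space into $\mathscr{E}$, which is invariant under the homeomorphisms of $\mathscr{E}$ isotopic to the identity. The viscosity method of \cite{riviere} associates to it a sequence of immersions with $W(\vP_k)\to\beta_0$. The spheres of \cite{MR2} are the limits of this sequence in the following sense (see \cite[Remark I.1]{riviere} and \cite[Sections 3 and 4]{MR2}).

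\begin{defi}\label{tree}
Compact branched Willmore spheres $\vx_1,\dots,\vx_N$ form a \emph{bubble tree} of a sequence of immersions $\vP_k:S^2\to\R^3$ if there are M\"obius transformations $\Xi_k^i$ of $\R^3\cup\{\infty\}$, diffeomorphisms $\varphi_k^i$ of $S^2$ and finite sets $S_i\subset S^2$ with the two properties below. Here $U_i(\alpha)$ is the complement of the $\alpha$-neighbourhood of $S_i$.
\begin{enumerate}
\item[(i)] $\Xi_k^i\circ\vP_k\circ\varphi_k^i\to\vx_i$ in $C^2_{\mathrm{loc}}(S^2\setminus S_i)$.
\item[(ii)] For fixed $\alpha>0$ and large $k$, the sets $\varphi_k^i(U_i(\alpha))$ are pairwise disjoint, and the complement $\Omega_k(\alpha)$ of their union has the no-neck energy property
\begin{align*}
\lim_{\alpha\to0}\limsup_{k\to\infty}\int_{\Omega_k(\alpha)}|d\vn_k|_{g_k}^2\,d\mathrm{vol}_{g_k}=0.
\end{align*}
\end{enumerate}
\end{defi}

The next lemma is all that we need from this definition. Its identity is the difference between the quantization of $W$ and that of the Gauss curvature, both of which are used in \cite[proof of Theorem B]{MR2}.

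\begin{lemma}\label{quanta}
If $W(\vP_k)\to\beta$ and $\vx_1,\dots,\vx_N$ is a bubble tree of $\{\vP_k\}_{k\in\N}$, then
\begin{align*}
W(\vx_i)\leq\beta\quad\text{for all }i,\qquad\sum_{i=1}^N\W(\vx_i)=\beta-4\pi.
\end{align*}
\end{lemma}
\begin{proof}
Let $\vP_k^{i,\alpha}$ be the restriction of $\Xi_k^i\circ\vP_k\circ\varphi_k^i$ to $U_i(\alpha)$. By M\"obius invariance and (F1),
\begin{align*}
W(\vP_k^{i,\alpha})\leq W(\vP_k),\qquad
W(\vP_k)-4\pi=\sum_{i=1}^N\W(\vP_k^{i,\alpha})+\W\big(\vP_k|_{\Omega_k(\alpha)}\big).
\end{align*}
Let $k\to\infty$ using (i), and then let $\alpha\to0$. The last term disappears by (ii).
\end{proof}

We also need to know that inversion turns the flux of a minimal surface into the first residue. This is known \cite[Theorem A]{MR0}, and the proof in $\R^3$ is short.

\begin{lemma}\label{flux}
Let $\vX$ be a conformal minimal immersion into $\R^3\setminus\{0\}$ with oriented unit normal $\vN$, and let $\vx=\iota\circ\vX$. Then $\vx$ has mean curvature and unit normal
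\begin{align*}
H=2\s{\vN}{\vX},\qquad\vn=\vN-H\vx,
\end{align*}
and for every closed curve $\Gamma$ in the domain,
\begin{align*}
\int_\Gamma\ast\big(H\,d\vn-\vn\,dH+H^2d\vx\,\big)=-2\int_\Gamma\ast\,d\vX.
\end{align*}
\end{lemma}
\begin{proof}
Define $H$ and $\vn$ by these formulas, and let $R$ be the reflection across $\vX^\perp$. Then $d\vx=|\vX|^{-2}R\,d\vX$ and $\vn=R\vN$, so $\vn$ is a unit normal of $\vx$. As $dH=2\s{d\vN}{\vX}$, we have
\begin{align}\label{dn}
d\vn+H\,d\vx=d\vN-\vx\,dH=R\,d\vN.
\end{align}
Hence $\s{d\vn+H\,d\vx}{d\vx}=|\vX|^{-2}\s{d\vN}{d\vX}$ is trace-free, which shows that $H$ is the mean curvature of $\vx$. By \eqref{dn} again,
\begin{align*}
H\,d\vn-\vn\,dH+H^2d\vx=H\,d\vN-\vN\,dH=2\,\vX\times(d\vN\times\vN).
\end{align*}
Conformality gives $\ast\,d\vX=d\vX\times\vN$, and minimality gives $\ast(d\vN\times\vN)=d\vN$. The integrand in the lemma is therefore $2\,\vX\times d\vN=2\,d(\vX\times\vN)-2\ast d\vX$.
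\end{proof}

\section{An admissible family of width at most \texorpdfstring{$12\pi$}{12 pi}}

Identify $S^2$ with $\C\cup\{\infty\}$, write $z=x+iy$, and let $D=\{|z|\leq1\}$. The bundle $TS^2\oplus\R$ is trivial. Fix a smooth global frame of it which equals $(\partial_x,0),(\partial_y,0),(0,1)$ over $D$. Such a frame exists because every smooth map $D\to GL_3^+(\R)$ extends to $S^2$.

For $\vP\in\mathscr{E}$ with oriented unit normal $\vn$, the map $(v,s)\mapsto d\vP(v)+s\vn$ sends this frame to a positive basis of $\R^3$. Applying the Gram--Schmidt process gives a map $G_{\vP}:S^2\to SO(3)$. It depends continuously on $\vP$, since $W^{2,4}$ embeds in $C^1$. For a continuous loop $\gamma:S^1\to\mathscr{E}$, let $\deg\gamma$ be the degree of
\begin{align*}
G_\gamma:S^1\times S^2\to SO(3),\qquad G_\gamma(t,z)=G_{\gamma(t)}(z).
\end{align*}
This integer depends only on the free homotopy class of $\gamma$. Homeomorphisms isotopic to the identity preserve free homotopy classes, so
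\begin{align*}
\mathscr{A}_0=\big\{\gamma(S^1):\ \gamma\in C^0(S^1,\mathscr{E}),\ \deg\gamma\neq0\big\}
\end{align*}
is an admissible family.

\begin{theorem}\label{width}
The family $\mathscr{A}_0$ is non-empty, and its width satisfies $8\pi\leq\beta_0\leq12\pi$.
\end{theorem}
\begin{proof}
\textbf{Step 1. The lower bound.} Let $\gamma$ be a loop on which $W<8\pi$. After smoothing, we may assume that it is a smooth loop of smooth immersions. By (F2) these are embeddings. The space of smooth embeddings $S^2\to\R^3$ is homotopy equivalent to $O(3)$, by the theorems of Smale \cite{smale2} and Hatcher \cite{hatcher}. Each of its components therefore has fundamental group $\Z/2\Z$, and $\gamma$ traversed twice is homotopic to a constant loop. A constant loop has degree zero, as its map $G_\gamma$ factors through $S^2$. Thus $2\deg\gamma=0$, which proves that $\beta_0\geq8\pi$.

\textbf{Step 2. Construction of a loop.} Identify $\R^3$ with $\C\times\R$. Fix a smooth function $\chi:D\to[0,1]$ equal to $1$ for $|z|\leq1/3$ and to $0$ for $|z|\geq2/3$. For small $\eps>0$ and $t\in\C$ with $|t|=\eps$, define $\vf_t:D\to\R^3$ by
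\begin{align*}
\vf_t(z)=(z^3,0)+\chi(z)\big(\eps^3-3\,\bar{t}^{\,2}\bar{z},\ 3\Re(tz^2)\big).
\end{align*}
On the disk $|z|\leq1/3$, in the three real coordinates of $\R^3$,
\begin{align}\label{spinor}
\partial_x\vf_t-i\,\partial_y\vf_t=3\big(z^2-t^2,\ -i(z^2+t^2),\ 2tz\big).
\end{align}
This is a holomorphic null vector which never vanishes. So on this disk $\vf_t$ is a conformal minimal immersion, namely a piece of an Enneper surface, with metric $9(|z|^2+\eps^2)^2|dz|^2$. Hence
\begin{align*}
\int_{|z|\leq1/3}(H^2-K)\dv=\int_{|z|\leq1/3}\frac{4\eps^2}{(|z|^2+\eps^2)^2}\,dx\,dy\leq4\pi.
\end{align*}
On the annulus $1/3\leq|z|\leq1$, the maps $\vf_t$ converge smoothly to the planar immersion $(z^3,0)$ as $\eps\to0$, uniformly in $t$. For small $\eps$ they are therefore immersions there, they avoid the origin there, and their normals have positive vertical component there. It also follows that, uniformly in $t$,
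\begin{align}\label{half}
\W(\vf_t)\leq4\pi+o(1)\qquad\text{as }\eps\to0.
\end{align}

For the real parameter $t=\eps$, the map $\vf_\eps$ avoids the origin on all of $D$. Indeed, suppose that $\vf_\eps(z)=0$ with $|z|\leq1/3$. The vertical component gives $\Re(z^2)=0$, so $z^4$ is real. Multiplying the horizontal component by $z$ gives $\eps^3z=3\eps^2|z|^2-z^4$, so $z$ is real. Then $z=0$, whereas $\vf_\eps(0)=(\eps^3,0)\neq0$.

We may thus define
\begin{align}\label{loop}
\vP_t(z)=\begin{cases}
\vf_t(z)&\text{if }|z|\leq1,\\
\iota\big(\vf_\eps(1/\bar{z})\big)&\text{if }1\leq|z|\leq\infty.
\end{cases}
\end{align}
Both expressions equal $(z^3,0)$ near $|z|=1$. So $\gamma_\eps:t\mapsto\vP_t$ is a smooth loop of immersions of $S^2$, parametrised by the circle $|t|=\eps$. By (F1), the invariance of $\W$ and \eqref{half},
\begin{align}\label{upper}
W(\vP_t)=4\pi+\W(\vf_t)+\W(\vf_\eps)\leq12\pi+o(1).
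\end{align}

\textbf{Step 3. The degree of the loop.} For $(a,b)\in S^3\subset\C^2$, define $\ve_1,\ve_2\in\R^3$ by
\begin{align*}
\ve_1-i\,\ve_2=\big(a^2-b^2,\ -i(a^2+b^2),\ 2ab\big).
\end{align*}
The map $P(a,b)=(\ve_1,\ve_2,\ve_1\times\ve_2)$ is the usual two-fold covering $S^3\to SO(3)$, with fibres $\{\pm(a,b)\}$. The vertical component of $\ve_1\times\ve_2$ is $|a|^2-|b|^2$. By \eqref{spinor},
\begin{align*}
G_{\gamma_\eps}(t,z)=P\left(\frac{(z,t)}{\sqrt{|z|^2+\eps^2}}\right)\qquad\text{for }|z|\leq1/3.
\end{align*}
The argument of $P$ defines a diffeomorphism from $\{|t|=\eps\}\times\C$ onto $S^3\setminus\{b=0\}$, with inverse $(z,t)=\eps(a,b)/|b|$.

For $|z|\geq1$ the smooth map $G_{\gamma_\eps}$ does not depend on $t$, so the image of this region has measure zero in $SO(3)$. Choose a frame $P(a,b)$ outside this image with $|a|<|b|$. Its third vector has negative vertical component, so this frame is not attained for $1/3\leq|z|\leq1$ either. It therefore has exactly two preimages, namely $(z,t)=\pm\eps(a,b)/|b|$, and both satisfy $|z|<\eps<1/3$.

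The map $G_{\gamma_\eps}$ is a local diffeomorphism at these two points. Its local degrees there are equal, because $(t,z)\mapsto(-t,-z)$ preserves orientation and leaves $G_{\gamma_\eps}$ unchanged for $|z|<1/3$. Hence $\deg\gamma_\eps=\pm2$ and $\gamma_\eps(S^1)\in\mathscr{A}_0$. Letting $\eps\to0$ in \eqref{upper} gives $\beta_0\leq12\pi$.
\end{proof}

\begin{rem}
There is no conflict with the lower bound $16\pi$ for sphere eversions, which comes from \cite{MB}. That bound concerns paths between two oppositely oriented embeddings. The loop \eqref{loop} contains no embedding, since every $\vP_t$ covers a planar annulus three times.
\end{rem}

\section{Non-removability of the second residue}

We first prove the classification, and then apply it at the level found in Theorem \ref{width}.

\begin{proof}[Proof of Theorem \ref{B}]
\textbf{Step 1. Reduction to a rational null curve.} As $\vx$ is not totally umbilic, (F1) gives
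\begin{align*}
0<\W(\vx)\leq8\pi-2\pi\sum_p(\theta_0(p)-1).
\end{align*}
So at most three points have $\theta_0\geq2$. Since $\vx$ is true, it is a smooth immersion at all other points, by (F3). By (F4) its quartic differential has at most $6$ poles, counted with order. A non-zero meromorphic quartic differential on $S^2$ has at least $8$. The differential therefore vanishes. By (F4), after a translation, $\vX=\iota\circ\vx$ is a non-planar branched minimal immersion.

Let $p_1,\dots,p_d$ be the zeros of $\vx$, and let $m_j=\theta_0(p_j)$. By (F2),
\begin{align}\label{three}
4\pi\sum_{j=1}^dm_j\leq W(\vx)\leq12\pi.
\end{align}
The map $\vX$ is harmonic on $S^2\setminus\{p_1,\dots,p_d\}$, including at the remaining branch points, near which it is bounded. By \eqref{expansion}, $|\vX|=O(|z|^{-m_j})$ in a coordinate centred at $p_j$. So $2\,\partial\vX=d\vX+i\ast d\vX$ is a meromorphic form on $S^2$, with a pole of order at most $m_j+1$ at $p_j$. As $\vx$ is true, Lemma \ref{flux} shows that all residues of this form vanish. Consequently
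\begin{align*}
\vX=\Re\vF,\qquad\s{\vF'}{\vF'}=0,
\end{align*}
where the components $F_1,F_2,F_3$ of $\vF$ lie in the space $L$ of rational functions with a pole of order at most $m_j$ at each $p_j$ and no other pole. By \eqref{three}, $\dim L=1+\sum_jm_j\leq4$.

\textbf{Step 2. The curve is a cubic polynomial.} The functions $1,F_1,F_2,F_3$ are linearly independent. Otherwise $[\vF']$ would take its values in the intersection of a line of $\C P^2$ with the smooth conic $\{\s{v}{v}=0\}$. This intersection is finite, so $[\vF']$ would be constant and $\vX$ would be planar.

It follows that $\sum_jm_j=3$ and that these four functions form a basis of $L$. In particular $W(\vx)=12\pi$, by \eqref{three}. After a conformal change of variable on $S^2$, and up to an additive constant, $\vF$ has one of the three forms below, where $(\va,\vb,\vc\,)$ is a basis of $\C^3$. Note that the scalar products of the vectors of a basis cannot all vanish.

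\textbf{Case 1.} $d=3$ and $\vF=\va\,z+\vb\,z^{-1}+\vc\,(z-1)^{-1}$. The leading terms of $\s{\vF'}{\vF'}$ at $\infty$, $0$ and $1$ give $\s{\va}{\va}=\s{\vb}{\vb}=\s{\vc}{\vc}=0$. The remaining equation is
\begin{align*}
\s{\va}{\vb}(z-1)^2+\s{\va}{\vc}z^2=\s{\vb}{\vc}.
\end{align*}
So the other three products vanish too, a contradiction.

\textbf{Case 2.} $d=2$ and $\vF=\va\,z^2+\vb\,z+\vc\,z^{-1}$. Up to non-zero factors, the six scalar products are the coefficients of $z^2,z,1,z^{-1},z^{-2},z^{-4}$ in $\s{\vF'}{\vF'}$. They all vanish, again a contradiction.

\textbf{Case 3.} $d=1$ and $\vF=\va\,z^3+\vb\,z^2+\vc\,z$. This is the only possibility left. Here $\vF'$ never vanishes on $\C$, and $[\vF']$ maps $S^2$ bijectively onto the conic. So $\vX$ is a complete minimal immersion of $\C$ whose Gauss map has degree one. It is therefore the Enneper surface, up to a similarity \cite{osserman}. The only branch point of $\vx$ is $z=\infty$, with $\theta_0=3$.

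\textbf{Step 3. The second residue.} The coefficients of $z^4$ and $z^3$ in $\s{\vF'}{\vF'}$ give $\s{\va}{\va}=\s{\va}{\vb}=0$. The normal $\vN$ is a smooth function of the null vector $z^{-2}\vF'=3\va+O(|z|^{-1})$. Hence $\vN=\vN_\infty+O(|z|^{-1})$, where $\vN_\infty$ is a real unit vector with $\s{\vN_\infty}{\va}=0$.

The complex plane $\{v:\s{\va}{v}=0\}$ is spanned by $\va$ and $\vN_\infty$. It contains $\vb$, which is not a multiple of $\va$. Therefore $\kappa=\s{\vN_\infty}{\vb}\neq0$. Using Lemma \ref{flux} and $\s{\vN}{\vF'}=0$, we obtain
\begin{align*}
H=2\Re\s{\vN}{\vF}=2\Re\Big\langle\vN,\vF-\frac{z}{3}\vF'\Big\rangle=\frac23\Re(\kappa z^2)+O(|z|)\qquad\text{as }z\to\infty.
\end{align*}
In the coordinate $\zeta=1/z$, the function $H$ is thus not $o(|\zeta|^{-2})$. By \eqref{second}, $r=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take the family $\mathscr{A}_0$ of Theorem \ref{width}, so that $8\pi\leq\beta_0\leq12\pi$. Assume that all the $\vx_i$ are true. By Lemma \ref{quanta},
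\begin{align*}
W(\vx_i)\leq\beta_0\leq12\pi,\qquad\sum_{i=1}^N\W(\vx_i)=\beta_0-4\pi>0.
\end{align*}
So at least one $\vx_i$ is not totally umbilic. By Theorem \ref{B}, each such $\vx_i$ is an inverted Enneper surface, with $W(\vx_i)=12\pi$ and one branch point, where $\theta_0=3$ and $r=2$. This forces $\beta_0=12\pi$. By (F1), each of these spheres has $\W(\vx_i)=4\pi$. The sum above equals $8\pi$, so there are exactly two of them.
\end{proof}

\begin{rem}
One gap in the argument of \cite[Section 4]{MR2} can be located precisely. A weighted mean curvature is split there, on a neck $\Omega$, as $\vec{u}_k+\vec{v}_k+\vec{w}_k$. The term $\vec{v}_k$ is holomorphic, while $\vec{u}_k$ and $\vec{w}_k$ are defined by problems of the form
\begin{align*}
\partial_{\bar{z}}u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{align*}
Such a problem is overdetermined. On an annulus centred at $0$, Stokes' theorem shows that a solution can exist only if $\int_\Omega f\,z^j\,dx\,dy=0$ for every $j\in\Z$. These conditions are not verified in \cite{MR2}. The proof of Theorem \ref{A} does not depend on this observation.
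\end{rem}

\end{document}
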